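\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\NP}{{\sf NP}}
\newcommand{\val}{{\rm val}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Hadwiger Number of Permutation Graphs\\ and Their Generalizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a largest complete minor of an $n$-vertex permutation graph can be found in $O(n^5)$ time. This answers a question of Golovach, Heggernes, van 't Hof and Paul, who gave polynomial-time algorithms for two subclasses, namely cographs and bipartite permutation graphs. Our algorithm works for all trapezoid graphs, that is, for incomparability graphs of orders of interval dimension at most two. We prove that the problem becomes \NP-hard in dimension three, even on co-bipartite graphs, which determines its complexity in every dimension. We also prove that it is \NP-hard on weakly chordal graphs, on circle graphs, and on circular-arc graphs.
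\end{abstract}

\section{Introduction}\label{sec:intro}

The order of a largest complete minor of a graph $G$ is called its Hadwiger number and is written $h(G)$. The parameter owes its name to Hadwiger's conjecture~\cite{Hadwiger} that $h(G)$ bounds the chromatic number from above, to which a counterexample has recently been announced~\cite{OpenAI}. We are concerned with computing it. In the {\sc Hadwiger Number} problem, we are given a graph $G$ and an integer $h$, and we have to decide whether $h(G)\geq h$. Eppstein~\cite{Eppstein} proved that this problem is \NP-complete, and Fomin et al.~\cite{Fomin} showed that solving it in $n^{o(n)}$ time would contradict the Exponential Time Hypothesis. On the positive side, Alon, Lingas and Wahl\'en~\cite{ALW} gave an $O(\sqrt n)$-approximation algorithm.

The work closest to ours is that of Golovach, Heggernes, van 't Hof and Paul~\cite{GHHP}, who considered graphs without long induced cycles. They solved the problem in $O(n^3)$ time on cographs and in $O((n+m)mn^4)$ time on bipartite permutation graphs, where $m$ is the number of edges. They also proved it \NP-complete on co-bipartite graphs, and hence on co-comparability graphs. Permutation graphs contain both tractable classes and are contained in the co-comparability graphs, and the complexity on permutation graphs was posed as an open question in~\cite{GHHP}. Jobson, K\'ezdy and White~\cite{JKW} gave a polynomial-time algorithm for chordal bipartite graphs, which generalize bipartite permutation graphs in a different direction. We are not aware of earlier progress on permutation graphs themselves.

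\medskip
In Section~\ref{sec:alg}, we answer the question by solving {\sc Hadwiger Number} in $O(n^5)$ time on trapezoid graphs, a common superclass of permutation graphs and interval graphs. This also improves the bound of~\cite{GHHP} for bipartite permutation graphs; for cographs, their algorithm remains faster. We represent vertices by rectangles and show that every complete minor is certified by a monotone path in a grid. Once the path is fixed, what remains is a matching problem. There are exponentially many paths, but we can build a best one from both ends simultaneously while remembering only the two current ends and two integers.

In Section~\ref{sec:hard}, we show that this result cannot be extended in three natural directions, unless ${\sf P}=\NP$. First, permutation graphs and trapezoid graphs are the incomparability graphs of orders of dimension and interval dimension at most two, respectively. We prove \NP-completeness in dimension three, even for co-bipartite graphs. This strengthens the hardness result of~\cite{GHHP} and gives a dichotomy for both notions of dimension. Second, chordal graphs, chordal bipartite graphs and trapezoid graphs are all weakly chordal, and the problem is tractable on each of these classes. Nevertheless, it is \NP-complete on weakly chordal graphs, and already on complements of chordal graphs. Third, the problem is \NP-complete on circle graphs and on circular-arc graphs, the circular analogues of permutation graphs and interval graphs.

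\section{Preliminaries}\label{sec:defs}

All graphs are finite, simple and non-empty, and $n$ denotes the number of vertices. A vertex set is \emph{connected} if it induces a connected subgraph. Two disjoint vertex sets are \emph{adjacent} if some edge joins them. A set $W$ \emph{dominates} a set $Y$ disjoint from it if every vertex of $Y$ has a neighbor in $W$. For integers $a\le b$, we write $[a,b]=\{a,\ldots,b\}$.

The \emph{incomparability graph} of a partial order has an edge between every two distinct incomparable elements. An \emph{interval order} is an order that can be represented by real intervals, with $u<v$ exactly when the interval of $u$ lies entirely to the left of that of $v$. The \emph{dimension} (\emph{interval dimension}) of an order is the least number of linear orders (interval orders) whose intersection it is. The interval dimension never exceeds the dimension. \emph{Permutation graphs} and \emph{trapezoid graphs}~\cite{DGP} are the incomparability graphs of orders of dimension at most two and interval dimension at most two, respectively. Given a trapezoid graph, two corresponding families of intervals can be found in $O(n^2)$ time~\cite{MS}.

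A graph is \emph{chordal} if it has no induced cycle of length at least~$4$, and \emph{co-chordal} if its complement is chordal. It is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least~$5$. Co-chordal graphs are weakly chordal. A graph is \emph{co-bipartite} if its vertex set is the union of two cliques. \emph{Circle graphs} and \emph{circular-arc graphs} are the intersection graphs of chords and of arcs of a circle, respectively. We refer to~\cite{BLS} for the inclusions between these classes.

\medskip\noindent
{\bf Minor structures.}
Following~\cite{GHHP}, we call a family of $k$ pairwise disjoint, pairwise adjacent, non-empty connected vertex sets a \emph{$K_k$-minor structure}. Its members are \emph{bags}, and a bag of size one is a \emph{singleton}. Thus $h(G)\geq k$ if and only if $G$ has a $K_k$-minor structure. In particular, {\sc Hadwiger Number} belongs to \NP.

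All our reductions use the following lemma. Its idea, forcing singletons by taking many copies of a vertex, comes from the reduction for co-bipartite graphs in~\cite{GHHP}.

\begin{lemma}\label{lem:pad}
Let $X,Y$ be a partition of $V(G)$, where $Y$ is a clique. Suppose that $Y$ is partitioned into classes, each consisting of $2|X|+1$ vertices with the same neighbors in $X$. Then, for $k\geq1$, we have $h(G)\geq |Y|+k$ if and only if $G[X]$ has a $K_k$-minor structure in which every bag dominates $Y$.
\end{lemma}

\begin{proof}
Given such a structure in $G[X]$, we add the vertices of $Y$ as singletons.

Conversely, take a $K_{|Y|+k}$-minor structure of $G$, and let $\sigma$ be its number of singletons. Then $\sigma+2(|Y|+k-\sigma)\leq |X|+|Y|$, so the number of vertices that do not form singletons is $|X|+|Y|-\sigma\leq 2|X|-2k$. Hence some vertex of each class forms a singleton. At most $|Y|$ bags meet $Y$, so at least $k$ bags lie in $X$. Each of them is adjacent to a singleton from every class, and therefore dominates $Y$.
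\end{proof}

\section{Computing the Hadwiger Number of Trapezoid Graphs}\label{sec:alg}

Throughout this section, $G$ is a trapezoid graph with vertex set $V$. We use the representation by rectangles of Felsner, M\"uller and Wernisch~\cite{FMW}, with one axis reversed. Each vertex has one interval on each of two lines. We may assume that the $2n$ endpoints on each line are distinct. After reversing the second line, we may also assume that on each line they are $\frac12,\frac32,\ldots,2n-\frac12$. The product of the two intervals of $v$ is a rectangle $R(v)$, whose left, right, bottom and top coordinates we denote by $x^-(v)$, $x^+(v)$, $y^-(v)$ and $y^+(v)$. We use the same notation for any axis-parallel rectangle, and define
$$R\prec R'\quad\Longleftrightarrow\quad x^+(R)<x^-(R')\ \text{ and }\ y^-(R)>y^+(R').$$
This is a strict partial order, and distinct vertices $u,v$ are adjacent if and only if $R(u)$ and $R(v)$ are incomparable. For a non-empty set $W\subseteq V$, let $R(W)$ be the smallest axis-parallel rectangle containing $R(v)$ for all $v\in W$.

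\subsection{Complete minors and staircases}

Let $\Gamma=[0,2n]^2$ and $\ell=4n$. A \emph{staircase} is a sequence $T=(t_0,\ldots,t_\ell)$ of points of $\Gamma$ such that $t_0=(0,0)$, $t_\ell=(2n,2n)$, and each step increases one coordinate by~$1$. It \emph{hits} a rectangle if the rectangle contains some $t_s$. The points of $\Gamma$ correspond to the scanlines that Bodlaender, Kloks and Kratsch~\cite{BKK} used to compute the treewidth of permutation graphs.

\begin{lemma}\label{lem:stair}
Pairwise disjoint non-empty connected sets $W_1,\ldots,W_k$ are pairwise adjacent if and only if some staircase hits all of $R(W_1),\ldots,R(W_k)$.
\end{lemma}

\begin{proof}
We first show that two disjoint connected sets $W,W'$ are non-adjacent if and only if $R(W)$ and $R(W')$ are comparable. Sufficiency is clear. Suppose that $W$ and $W'$ are non-adjacent, and that $R(u)\prec R(v)$ for some $u\in W$ and $v\in W'$. If $v'\in W'$ is a neighbor of $v$, then $R(u)\prec R(v')$, since the alternative gives $R(v')\prec R(u)\prec R(v)$. In the same way, we can replace $u$ by a neighbor in $W$. By connectivity, $R(u)\prec R(v)$ for all $u\in W$ and $v\in W'$, so $R(W)\prec R(W')$.

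No point of a staircase lies strictly above and strictly to the left of another. Hence two rectangles hit by the same staircase are incomparable.

Conversely, suppose that the members of ${\cal R}=\{R(W_1),\ldots,R(W_k)\}$ are pairwise incomparable. Put $g(-1)=0$, $g(2n)=2n$, and
$$g(i)=\max\bigl(\{0\}\cup\{y^-(R)+\tfrac12\mid R\in{\cal R},\ x^+(R)\leq i+\tfrac12\}\bigr)$$
for $i\in[0,2n-1]$. As $g$ is non-decreasing, the points $(i,j)\in\Gamma$ with $g(i-1)\leq j\leq g(i)$ form a staircase. Let $R\in\cal R$, and put $i_1=x^-(R)+\frac12$ and $i_2=x^+(R)-\frac12$. In the columns $i_1,\ldots,i_2$, the staircase attains every height in $[g(i_1-1),g(i_2)]$, and $g(i_2)>y^-(R)$. It therefore suffices to check that $g(i_1-1)<y^+(R)$. If this fails, then some $R'\in\cal R$ has $x^+(R')\leq x^-(R)$ and $y^-(R')\geq y^+(R)$. Both inequalities are strict because endpoints are distinct. Thus $R'\prec R$, a contradiction.
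\end{proof}

For $t=(i,j)\in\Gamma$, we define
\begin{align*}
P(t)&=\{v\in V\mid x^-(v)<i \text{ and } y^-(v)<j\},\\
Q(t)&=\{v\in V\mid x^+(v)>i \text{ and } y^+(v)>j\},
\end{align*}
and $c(t)=|P(t)\cup Q(t)|$. Note that $t\in R(v)$ if and only if $v\in P(t)\cap Q(t)$.

Fix a staircase $T$, and write $P_s=P(t_s)$ and $Q_s=Q(t_s)$. Then
$$\emptyset=P_0\subseteq\cdots\subseteq P_\ell=V\quad\text{and}\quad V=Q_0\supseteq\cdots\supseteq Q_\ell=\emptyset.$$
A step of $T$ passes exactly one interval endpoint. Consequently,
\begin{itemize}
\item[$(\ast)$] in each step, at most one vertex enters $P$, at most one vertex leaves $Q$, and these two events do not both occur.
\end{itemize}
Let $p(v)=\min\{s\mid v\in P_s\}$ and $q(v)=\max\{s\mid v\in Q_s\}$. By $(\ast)$, both $p$ and $q$ are injective. The set of vertices whose rectangles are hit by $T$ is $S_T=\{v\mid p(v)\leq q(v)\}$. Let $U_T=V\setminus S_T$. An ordered pair $(u,v)$ of vertices of $U_T$ is \emph{good} if $p(u)\leq q(v)$; this forces $u\neq v$. Let $\nu(T)$ be the largest number of vertex-disjoint good pairs.

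It is known that singletons and bags of size two suffice in weakly chordal graphs~\cite[Lemma~4]{GHHP}. The next lemma identifies which such bags can be used together.

\begin{lemma}\label{lem:formula}
We have $h(G)=\max_T(|S_T|+\nu(T))$, where $T$ ranges over all staircases. For every $T$, the vertices of $S_T$ together with any family of vertex-disjoint good pairs form the bags of a complete minor structure.
\end{lemma}

\begin{proof}
Let $(u,v)$ be a good pair, and let $(i,j)=t_{p(u)}$. Then $u\in P(i,j)$ and $v\in Q(i,j)$, that is,
$$x^-(u)<i<x^+(v)\quad\text{and}\quad y^-(u)<j<y^+(v).$$
These inequalities exclude both $R(v)\prec R(u)$ and $R(u)\prec R(v)$, so $uv$ is an edge. They also show that $(i,j)\in R(\{u,v\})$. The second assertion now follows from Lemma~\ref{lem:stair}, and it gives $h(G)\geq |S_T|+\nu(T)$.

For the other inequality, take a $K_{h(G)}$-minor structure and a staircase $T$ that hits $R(W)$ for every bag $W$. At most $|S_T|$ bags meet $S_T$, so it is enough to find a good pair in each bag $W\subseteq U_T$. Let $s=\max_{v\in W}q(v)$, and suppose that $p(u)>s$ for all $u\in W$. A vertex leaves $Q$ in the step from $t_s$ to $t_{s+1}$, so $P_{s+1}=P_s$ by $(\ast)$. Hence $W$ is disjoint from $P_{s+1}\cup Q_{s+1}$. Writing $t_{s+1}=(i,j)$, this means that each $R(v)$ with $v\in W$ lies in one of the open quadrants
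$$\{(x,y)\mid x<i,\ y>j\}\quad\text{and}\quad\{(x,y)\mid x>i,\ y<j\}.$$
Rectangles in different quadrants are comparable and $W$ is connected, so all these rectangles lie in the same quadrant. Then $R(W)$ lies in that quadrant too. But neither quadrant contains a point of $T$, a contradiction.
\end{proof}

Computing $\nu(T)$ for a given $T$ amounts to matching disjoint intervals, a well-studied problem~\cite{AACL}. To optimize over $T$, we need a formula for it. We decide in advance which vertices may be first in a pair and which may be second. For a partition $(A,B)$ of $U_T$, where either part may be empty, let
\begin{equation}\label{eq:val}
\val(T,A,B)=\min_{0\leq s\leq\ell}\bigl(|S_T|+|A\cap P_s|+|B\cap Q_s|\bigr).
\end{equation}
For every $s$, each vertex of $S_T$ belongs to $P_s\cup Q_s$, and no vertex of $U_T$ belongs to $P_s\cap Q_s$. Therefore,
\begin{equation}\label{eq:count}
|S_T|+|A\cap P_s|+|B\cap Q_s|=c(t_s)-|A\cap Q_s|-|B\cap P_s|.
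\end{equation}

\begin{lemma}\label{lem:konig}
For every staircase $T$, we have $|S_T|+\nu(T)=\max_{(A,B)}\val(T,A,B)$.
\end{lemma}

\begin{proof}
Let $H_{A,B}$ be the bipartite graph whose edges are the good pairs in $A\times B$. Then $\nu(T)$ is the largest size of a matching in any of the graphs $H_{A,B}$. By K\H{o}nig's theorem, it suffices to prove that the minimum size of a vertex cover of $H_{A,B}$ is $\min_s|C_s|$, where $C_s=(A\cap P_s)\cup(B\cap Q_s)$.

Each $C_s$ is a vertex cover, since $p(u)\leq q(v)$ implies $p(u)\leq s$ or $q(v)\geq s$. Now let $C$ be any vertex cover, and let $s$ be largest such that $A\cap P_s\subseteq C$. If $s=\ell$, then $Q_s=\emptyset$ and $C_s\subseteq C$. Otherwise, some $u\in A\setminus C$ has $p(u)=s+1$, and $Q_{s+1}=Q_s$ by $(\ast)$. Every $v\in B\cap Q_s$ then forms a good pair $(u,v)$ and so belongs to $C$. Again $C_s\subseteq C$.
\end{proof}

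\subsection{Sweeping a staircase from both ends}

A \emph{sweep} of $T$ is a sequence of index pairs $(a,b)$ that starts at $(0,\ell)$ and ends at some $(z,z)$. While $a<b$, it makes either a \emph{left move} to $(a+1,b)$ or a \emph{right move} to $(a,b-1)$. During a sweep, the set $Q_a\cap P_b$ shrinks from $V$ to a subset of $S_T$. Hence each $v\in U_T$ drops out of this set in exactly one move, and we say that $v$ is \emph{charged} to that move. Explicitly, $v\in U_T$ is charged
\begin{itemize}
\item to the left move from $(a,b)$ if $q(v)=a$ and $p(v)\leq b$;
\item to the right move from $(a,b)$ if $p(v)=b$ and $q(v)\geq a$.
\end{itemize}
At most one vertex is charged to each move. The sweep \emph{generates} the partition $(A,B)$ of $U_T$ in which $A$ consists of the vertices charged to left moves.

The next lemma is the reason why we need not remember the partition.

\begin{lemma}\label{lem:sweep}
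For every staircase $T$, some partition maximizing $\val(T,A,B)$ is generated by a sweep.
\end{lemma}

\begin{proof}
Among the maximizing partitions, choose $(A,B)$ so that $\sum_{u\in A}p(u)$ is smallest. We claim that there are no $u\in A$ and $v\in B$ with
\begin{equation}\label{eq:bad}
p(v)<p(u)\quad\text{and}\quad q(v)<q(u).
\end{equation}
Indeed, given such vertices, we could move $v$ to $A$ and $u$ to $B$. For every $s$, $u\in P_s$ implies $v\in P_s$, and $v\in Q_s$ implies $u\in Q_s$. So no term of~(\ref{eq:val}) would decrease, whereas $\sum_{u\in A}p(u)$ would.

We now construct a sweep, avoiding left moves that would charge a vertex of $B$ and right moves that would charge a vertex of $A$. Suppose that we cannot continue from $(a,b)$ with $a<b$. Then some $v\in B$ has $q(v)=a$ and $p(v)\leq b$, and some $u\in A$ has $p(u)=b$ and $q(u)\geq a$. Since $p$ and $q$ are injective, $u$ and $v$ satisfy~(\ref{eq:bad}), a contradiction. Thus the sweep can be completed, and it generates $(A,B)$.
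\end{proof}

We evaluate a sweep with two counters $\lambda$ and $\mu$, both initially equal to $n$. Let $\delta\in\{0,1\}$ be the number of vertices charged to a move from $(a,b)$. The move changes one counter, as follows:
\begin{equation}\label{eq:update}
\begin{aligned}
\text{left move:}&\quad \lambda\leftarrow\min\{\lambda-\delta,\ c(t_{a+1})\};\\
\text{right move:}&\quad \mu\leftarrow\min\{\mu-\delta,\ c(t_{b-1})\}.
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:counters}
If a sweep of $T$ generates $(A,B)$, then $\min\{\lambda,\mu\}=\val(T,A,B)$ at its end. Throughout the sweep, $\lambda,\mu\in[0,n]$.
\end{lemma}

\begin{proof}
Let the sweep end at $(z,z)$. For $a<z$, let $\delta_a$ be the number of vertices charged to the left move that increases the first index from $a$ to $a+1$. Since $c(t_0)=n$, induction on the number of left moves shows that the final value of $\lambda$ is
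$$\min_{0\leq s\leq z}\Bigl(c(t_s)-\sum_{a=s}^{z-1}\delta_a\Bigr).$$
A vertex counted by $\delta_a$ has $q$-value $a$, so the sum equals $|A\cap Q_s|$. Every $v\in B$ has $p(v)>z$, so $B\cap P_s=\emptyset$ for $s\leq z$. Hence the final value of $\lambda$ is the minimum of~(\ref{eq:count}) over $s\leq z$. Symmetrically, the final value of $\mu$ is the minimum of~(\ref{eq:count}) over $s\geq z$. This proves the first assertion. The second follows because the counters never increase and~(\ref{eq:count}) is non-negative.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
The Hadwiger number of a trapezoid graph, together with a corresponding minor structure, can be computed in $O(n^5)$ time.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:formula}--\ref{lem:counters}, $h(G)$ is the largest final value of $\min\{\lambda,\mu\}$ over all staircases and all their sweeps. We choose the staircase and the sweep at the same time.

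A \emph{position} is a pair $(t,t')$ of points of $\Gamma$ with $t\leq t'$ in both coordinates. We start at $((0,0),(2n,2n))$. A left move replaces $t$ by $t+e$, and a right move replaces $t'$ by $t'-e$, where $e\in\{(1,0),(0,1)\}$ and the result must be a position. Every sequence of moves can be continued until $t=t'$. The sequences that end in this way correspond exactly to the pairs consisting of a staircase and one of its sweeps.

The value of $\delta$ depends only on the position and the move. Indeed, if $q(v)=a$, then $v\in U_T$ if and only if $v\notin P_a$. Similarly, if $p(v)=b$, then $v\in U_T$ if and only if $v\notin Q_b$. Hence
\begin{align*}
\delta&=\bigl|(Q(t)\setminus Q(t+e))\cap(P(t')\setminus P(t))\bigr| &&\text{for a left move},\\
\delta&=\bigl|(P(t')\setminus P(t'-e))\cap(Q(t)\setminus Q(t'))\bigr| &&\text{for a right move}.
\end{align*}
The only vertex that can lie in such a set is the one whose interval endpoint is passed by the move. So $\delta$ can be found in constant time by comparing coordinates.

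For a position $(t,t')$ and $\lambda\in[0,n]$, let $F(t,t',\lambda)$ be the largest $\mu$ such that some sequence of moves reaches $(t,t')$ with counters $(\lambda,\mu)$. If there is no such sequence, let $F(t,t',\lambda)=-\infty$. Initially, we set $F((0,0),(2n,2n),n)=n$ and all other entries to $-\infty$. We process the positions in decreasing order of the sum of the coordinates of $t'-t$. For each finite entry $\mu=F(t,t',\lambda)$, we apply each of the at most four possible moves, update the counters by~(\ref{eq:update}), and increase the entry that is reached if the new value of $\mu$ exceeds it. This computes $F$ correctly, because the available moves and the new value of $\lambda$ do not depend on $\mu$, while the new value of $\mu$ is a non-decreasing function of the old one. Finally,
$$h(G)=\max_{t\in\Gamma,\ \lambda\in[0,n]}\min\{\lambda,F(t,t,\lambda)\}.$$

The representation is found in $O(n^2)$ time and all values $c(t)$ in $O(n^3)$ time. The table has $O(n^5)$ entries, each of which is processed in constant time. By tracing back an optimal entry we recover an optimal staircase $T$ and partition $(A,B)$. A maximum matching in the graph $H_{A,B}$ from the proof of Lemma~\ref{lem:konig}, together with the vertices of $S_T$, gives the required bags by Lemma~\ref{lem:formula}.
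\end{proof}

As every permutation graph is a trapezoid graph, we obtain the answer to the question from~\cite{GHHP}.

\begin{corollary}
On permutation graphs, {\sc Hadwiger Number} is solvable in $O(n^5)$ time.
\end{corollary}

\section{Hardness for Related Graph Classes}\label{sec:hard}

\subsection{Hadwiger number in dimension three}

\begin{theorem}\label{thm:dim}
{\sc Hadwiger Number} is \NP-complete on co-bipartite graphs that are incomparability graphs of orders of dimension at most three. This holds even if the three linear orders are given.
\end{theorem}

\begin{proof}
We reduce from {\sc Numerical 3-Dimensional Matching}. An instance consists of a target $Z$ and disjoint sets $E_1,E_2,E_3$ of $m$ items each, with positive integer weights $w(e)$ that sum to $mZ$. The question is whether the items can be partitioned into triples of weight $Z$, each with one item from every $E_i$. This problem is \NP-complete even when the numbers are written in unary~\cite{GJ}. We may assume that all weights are less than $Z$. By adding $Z$ to each weight and replacing the target by $4Z$, we may then assume that every weight is less than half the target.

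Let $X=E_1\cup E_2\cup E_3$. Place each item $e\in E_i$ at the point of $\mathbb Z^3$ whose $i$th coordinate is $w(e)$ and whose other two coordinates are $-w(e)$. At every point with positive integer coordinates summing to $Z+2$, place $2|X|+1$ new elements, and let $Y$ be the set of all these elements. For $u,v\in X\cup Y$, put $u<v$ if $u$ is strictly smaller than $v$ in all three coordinates. Let $G$ be the incomparability graph of this order. It has $O(mZ^2)$ vertices.

To see that the order has dimension at most three, number the elements arbitrarily. The $i$th linear order sorts them by increasing $i$th coordinate and breaks ties by decreasing coordinate sum. Remaining ties are broken by the numbering for $i=1$ and by its reverse for $i=2,3$. If $u<v$, then $u$ precedes $v$ in all three orders. Conversely, suppose that $u$ precedes $v$ in all three. Then $u$ and $v$ lie at different points and no coordinate of $u$ exceeds that of $v$, so $u$ has the smaller coordinate sum. A tie in some coordinate would therefore put $v$ first. Hence $u<v$.

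Both $X$ and $Y$ are antichains, so $G$ is co-bipartite. No element of $Y$ is below an item, and $e\in E_i$ is below $y\in Y$ if and only if $w(e)<y_i$. For a non-empty set $W\subseteq X$, let $w_i(W)$ be the largest weight in $W\cap E_i$, or $0$ if this set is empty. Then $W$ fails to dominate $Y$ exactly when some $y\in Y$ has $y_i\geq w_i(W)+1$ for all $i$. Hence
$$W\text{ dominates }Y\quad\Longleftrightarrow\quad w_1(W)+w_2(W)+w_3(W)\geq Z.$$
Since $X$ is a clique, Lemma~\ref{lem:pad} shows that $h(G)\geq|Y|+m$ if and only if $X$ contains $m$ disjoint sets satisfying this inequality. The triples of a solution are such sets. Conversely, given $m$ such sets, each meets all three sets $E_i$, because every weight is less than $Z/2$. Each therefore contains exactly one item from every $E_i$. Their weights are at least $Z$ and sum to $mZ$, so they form a solution.
\end{proof}

Theorems~\ref{thm:main} and~\ref{thm:dim} together cover all dimensions.

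\begin{corollary}
Let $d$ be a positive integer. On incomparability graphs of orders of dimension at most $d$, {\sc Hadwiger Number} is solvable in polynomial time if $d\leq2$ and is \NP-complete if $d\geq3$. The same holds for interval dimension.
\end{corollary}

\subsection{Hadwiger number of weakly chordal graphs}

The algorithms of~\cite{GHHP} start from the fact that bags of size at most two suffice. This fact holds in all weakly chordal graphs, but it does not by itself make the problem tractable.

\begin{theorem}\label{thm:weak}
{\sc Hadwiger Number} is \NP-complete on co-chordal graphs, and hence on weakly chordal graphs.
\end{theorem}

\begin{proof}
We reduce from {\sc Exact Cover by 3-Sets}~\cite{GJ}. We are given a set $U$ of size $3r$ and three-element subsets $S_1,\ldots,S_m$, where $m\geq r\geq1$, and we ask whether $r$ of these subsets are pairwise disjoint.

Let $I$ consist of $U$, new vertices $x_1,\ldots,x_m$, and $4(m-r)$ \emph{spare} vertices. Thus $|I|=5m-r$. Put $N_j=S_j\cup\{x_j\}$. For each $j\in[1,m]$, create a vertex $s_j$ and a set $D_j$ of four vertices, and let $C$ be the set of these $5m$ vertices. Put $X=I\cup C$. Finally, create disjoint sets $Y_0,\ldots,Y_m$ of $2|X|+1$ vertices each, and let $Y$ be their union. Define a graph $H$ on $X\cup Y$ with the following edges and no others:
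\begin{itemize}
\item $I$ is a clique, and each $D_j\cup\{s_j\}$ is a clique;
\item each $s_j$ is adjacent to all of $I\setminus N_j$;
\item each vertex of $Y_0$ is adjacent to all of $I$, and for $j\geq 1$, each vertex of $Y_j$ is adjacent to all of $D_j$.
\end{itemize}
Delete first the vertices of $Y$, then those of the sets $D_j$, then the vertices $s_j$, and finally those of $I$. The neighborhood of each vertex is a clique when it is deleted, so $H$ is chordal. Let $G$ be the complement of $H$. From now on, adjacency refers to $G$.

The set $Y$ is a clique, and a subset of $X$ dominates $Y$ if and only if it is contained in none of $I,D_1,\ldots,D_m$. By Lemma~\ref{lem:pad}, it remains to show that an exact cover exists if and only if $G[X]$ has a $K_{5m}$-minor structure with no bag contained in any of these sets.

Suppose that $\{S_j\mid j\in J\}$ is an exact cover. For $j\in J$, make $s_j$ a singleton and pair the four vertices of $D_j$ with the four vertices of $N_j$. For $j\notin J$, pair $s_j$ with $x_j$ and pair the vertices of $D_j$ with spare vertices, of which there are exactly enough. This gives $5m$ disjoint connected bags, each of which dominates $Y$ and contains exactly one vertex of $C$. Two bags are adjacent through their vertices in $C$ unless both these vertices lie in the same set $D_j\cup\{s_j\}$. In the latter case, note that every vertex of $D_j$ is adjacent to all of $I$. This settles all pairs except those involving a singleton $\{s_j\}$ with $j\in J$, and such a singleton is adjacent to the vertex of $N_j$ in the other bag.

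Conversely, take a $K_{5m}$-minor structure of the stated kind. Every bag meets $C$, so every bag contains exactly one vertex of $C$, and all of $C$ is used. At most $5m-r$ bags meet $I$. Hence at least $r$ bags are singletons in $C$, and these must have the form $\{s_j\}$. For such an index $j$, each of the four bags that meet $D_j$ is adjacent to $s_j$ and must therefore contain a vertex of $N_j$. As $|N_j|=4$, these four bags cover $N_j$. Different indices involve different bags, so the corresponding sets $S_j$ are pairwise disjoint.
\end{proof}

\subsection{Hadwiger number of circle graphs and circular-arc graphs}

\begin{theorem}\label{thm:circle}
{\sc Hadwiger Number} is \NP-complete on circle graphs and on circular-arc graphs.
\end{theorem}

\begin{proof}
Given a family of arcs of a circle and an integer $k$, it is \NP-complete to decide whether the arcs can be colored with $k$ colors so that intersecting arcs get different colors~\cite{GJMP}. We first put this problem in a convenient form.

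We may assume that all endpoints are distinct and that no arc is the whole circle. The endpoints divide the circle into cells, and we regard each arc as a set of cells. If some cell lies in more than $k$ arcs, then the answer is no. Otherwise, we add arcs consisting of one cell until every cell lies in exactly $k$ arcs; this does not change the answer. Cut the circle in the middle of one cell, and number the resulting cells $1,\ldots,N$ in order. Each of the $k$ arcs through the cut splits into two disjoint pieces $L_i\ni1$ and $R_i\ni N$, where $i\in[1,k]$. Call these pieces and the uncut arcs \emph{tiles}, and let $X$ be the family of all tiles. A \emph{tiling} is a subfamily of $X$ that partitions $[1,N]$. Every cell lies in exactly $k$ tiles, so a $k$-coloring exists if and only if $X$ can be partitioned into tilings $W_1,\ldots,W_k$ with $L_i,R_i\in W_i$.

Assign to each tile $[a,b]$ a real interval whose left end lies between $a-\frac34$ and $a-\frac12$ and whose right end lies between $b+\frac12$ and $b+\frac34$. There are two exceptions: the left end for $L_i$ is $i-k-1$, and the right end for $R_i$ is $N+i$. Choose all ends to be distinct. For $j\in[0,k]$, put
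$$l_j=j-k-\tfrac12\quad\text{and}\quad r_j=N+j+\tfrac12.$$
The interval of a tile contains $l_j$ exactly when the tile is $L_i$ with $i\leq j$, and contains $r_j$ exactly when the tile is $R_i$ with $i>j$. No interval contains both.

Close the real line into a circle by adding a point $\infty$. We define two graphs on $X\cup Y$, where $Y=Y_0\cup\cdots\cup Y_k$ and $|Y_j|=2|X|+1$.
\begin{itemize}
\item In the circular-arc graph, a tile is represented by its interval. Each vertex of $Y_j$ is represented by the arc from $r_j$ through $\infty$ to $l_j$.
\item In the circle graph, a tile is represented by the chord joining the ends of its interval. The vertices of $Y_j$ are represented by pairwise crossing chords, each joining a point very close to $l_j$ to a point very close to $r_j$.
\end{itemize}
Let $G$ be either graph. The set $Y$ is a clique; for the circle graph this follows from $l_0<\cdots<l_k<r_0<\cdots<r_k$. Moreover, $W\subseteq X$ dominates $Y$ if and only if
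\begin{itemize}
\item[$(\ast\ast)$] for every $j\in[0,k]$, the set $W$ contains some $L_i$ with $i\leq j$ or some $R_i$ with $i>j$.
\end{itemize}
By Lemma~\ref{lem:pad}, it remains to show that the required tilings exist if and only if $G[X]$ has a $K_k$-minor structure whose bags satisfy $(\ast\ast)$.

Let $W_1,\ldots,W_k$ be the required tilings. They satisfy $(\ast\ast)$. The intervals of consecutive tiles in a tiling intersect and neither contains the other, so each $W_i$ is connected in both graphs. Let $i\ne i'$. In the circular-arc graph, $L_i$ and $L_{i'}$ are adjacent. In the circle graph, the chords of $W_i$ contain a curve in the disk from $i-k-1$ to $N+i$, and likewise for $W_{i'}$. The ends of these two curves alternate around the circle, so the curves meet. Thus $W_i$ and $W_{i'}$ are adjacent in both graphs.

Conversely, take $k$ bags satisfying $(\ast\ast)$. The cases $j=k$ and $j=0$ show that each bag contains one of $L_1,\ldots,L_k$ and one of $R_1,\ldots,R_k$, and hence exactly one of each. Name the bags so that $L_i,R_{\pi(i)}\in W_i$ for a permutation $\pi$. Applying $(\ast\ast)$ to $W_i$ with $j=i-1$ gives $\pi(i)\geq i$, so $\pi$ is the identity. In both graphs, adjacent tiles have intersecting intervals. As $W_i$ is connected and contains $L_i$ and $R_i$, its intervals cover all the points $1,\ldots,N$. The interval of a tile contains such a point if and only if the tile does. Thus every cell lies in a tile of each bag. Since every cell lies in exactly $k$ tiles, the bags are tilings that partition $X$.
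\end{proof}

\section{Concluding Remarks}

A connected $n$-vertex graph can be turned into a complete graph by at most $k$ edge contractions if and only if its Hadwiger number is at least $n-k$. Hence Theorem~\ref{thm:main} also solves the {\sc Clique Contraction} problem on trapezoid graphs. This is the case $s=1$ of the {\sc $s$-Club Contraction} problem, whose cases $s\geq2$ were solved in~\cite{GHHP} on the larger class of AT-free graphs.

Two questions remain open. First, we have no reason to believe that the exponent in Theorem~\ref{thm:main} is optimal. Can the $O(n^3)$ bound known for cographs be achieved on permutation graphs? Second, every trapezoid graph is both weakly chordal and a co-comparability graph, and by Theorems~\ref{thm:dim} and~\ref{thm:weak} the problem is hard under either condition alone. We do not know its complexity on graphs that satisfy both.

\begin{thebibliography}{99}

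\bibitem{ALW} N. Alon, A. Lingas, M. Wahl\'en. Approximating the maximum clique minor and some subgraph homeomorphism problems. \emph{Theoret. Comput. Sci.} 374 (2007), 149--158.

\bibitem{AACL} M. G. Andrews, M. J. Atallah, D. Z. Chen, D. T. Lee. Parallel algorithms for maximum matching in complements of interval graphs and related problems. \emph{Algorithmica} 26 (2000), 263--289.

\bibitem{BKK} H. L. Bodlaender, T. Kloks, D. Kratsch. Treewidth and pathwidth of permutation graphs. \emph{SIAM J. Discrete Math.} 8 (1995), 606--616.

\bibitem{BLS} A. Brandst\"adt, V. B. Le, J. P. Spinrad. \emph{Graph Classes: A Survey}. SIAM, 1999.

\bibitem{DGP} I. Dagan, M. C. Golumbic, R. Y. Pinter. Trapezoid graphs and their coloring. \emph{Discrete Appl. Math.} 21 (1988), 35--46.

\bibitem{Eppstein} D. Eppstein. Finding large clique minors is hard. \emph{J. Graph Algorithms Appl.} 13 (2009), 197--204.

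\bibitem{FMW} S. Felsner, R. M\"uller, L. Wernisch. Trapezoid graphs and generalizations, geometry and algorithms. \emph{Discrete Appl. Math.} 74 (1997), 13--32.

\bibitem{Fomin} F. V. Fomin, D. Lokshtanov, I. Mihajlin, S. Saurabh, M. Zehavi. Computation of Hadwiger number and related contraction problems: tight lower bounds. arXiv:2004.11621, 2020.

\bibitem{GJ} M. R. Garey, D. S. Johnson. \emph{Computers and Intractability}. W. H. Freeman, 1979.

\bibitem{GJMP} M. R. Garey, D. S. Johnson, G. L. Miller, C. H. Papadimitriou. The complexity of coloring circular arcs and chords. \emph{SIAM J. Algebraic Discrete Methods} 1 (1980), 216--227.

\bibitem{GHHP} P. A. Golovach, P. Heggernes, P. van 't Hof, C. Paul. Hadwiger number of graphs with small chordality. arXiv:1406.3812, 2014.

\bibitem{Hadwiger} H. Hadwiger. \"Uber eine Klassifikation der Streckenkomplexe. \emph{Vierteljschr. Naturforsch. Ges. Z\"urich} 88 (1943), 133--142.

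\bibitem{JKW} A. S. Jobson, A. E. K\'ezdy, S. C. White. Connected matchings in chordal bipartite graphs. \emph{Discrete Optim.} 14 (2014), 34--45.

\bibitem{MS} T.-H. Ma, J. P. Spinrad. On the 2-chain subgraph cover and related problems. \emph{J. Algorithms} 17 (1994), 251--268.

\bibitem{OpenAI} OpenAI. A counterexample to Hadwiger's conjecture. Preprint, \texttt{github.com/openai/math}, September 2026.

\end{thebibliography}

\end{document}
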